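\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label={(\arabic*)}}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\eps}{\epsilon}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cc}{\mathrm{cc}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inndiag}{Inndiag}
\DeclareMathOperator{\sgn}{sgn}

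\begin{document}

\title[Invariable generation by four random elements]{Invariable generation of finite simple groups\\ by four random elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that four random elements of any finite simple group generate it invariably with probability bounded away from zero. For groups of Lie type we also prove that the corresponding probability for three elements tends to zero with the rank, uniformly in the field. This settles the remaining case, that of classical groups over small fields, of a problem going back to Dixon. In groups of Lie type both statements hold for uniformly random conjugacy classes as well. The four-element theorems strengthen the Boston--Shalev conjecture and its analogue for conjugacy classes, by finding derangements for all actions simultaneously. We also show that a normal subset of a simple group of Lie type has small density if and only if it contains a small proportion of the conjugacy classes.
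\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Boston--Shalev for all actions at once}

Let $G$ be a finite group. Given a transitive action of $G$ on a set $\Omega$ of size at least two, let $\delta(G,\Omega)$ be the proportion of elements that are \emph{derangements}, that is, have no fixed point. Let $\delta_\cc(G,\Omega)$ be the proportion of conjugacy classes made up of derangements. The Boston--Shalev conjecture, proved by {\L}uczak--Pyber \cite{LP} and Fulman--Guralnick \cite{FG03,FG12,FG17,FG18}, gives an absolute positive lower bound for $\delta(G,\Omega)$ when $G$ is simple. Eberhard and Garzoni \cite{EG} proved such a bound for $\delta_\cc(G,\Omega)$ when $G$ is a primitive almost simple group of Lie type.

These theorems treat one action at a time. In Galois theory one is handed a few Frobenius classes and wants to rule out every proper subgroup, so one must treat all actions at once. Following Dixon \cite{Dix}, elements $g_1,\dots,g_k$ (or their classes) \emph{invariably generate} $G$ if no proper subgroup meets all the classes $g_i^G$. Equivalently, in every nontrivial transitive action of $G$ at least one $g_i$ is a derangement. See \cite{KLS,KZ} for further background.

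Let $P_k(G)$ be the probability that $k$ independent uniformly random elements invariably generate $G$. Let $P_k^\cc(G)$ be the same probability for uniformly random conjugacy classes. For every $\Omega$ as above,
\begin{equation}\label{eq:implies}
 P_k(G)\le k\,\delta(G,\Omega),\qquad P_k^\cc(G)\le k\,\delta_\cc(G,\Omega).
\end{equation}
The basic problem is to find the least $k$ such that $P_k(G)$ is bounded away from zero over all finite simple groups. After the work of Dixon and of {\L}uczak--Pyber, the following was proved.

\begin{theorem}[Pemantle--Peres--Rivin \cite{PPR}, Eberhard--Ford--Green \cite{EFG}, McKemmie \cite{McK}, Garzoni--McKemmie \cite{GM}]\label{t:known}
\leavevmode
\begin{enumerate}
\item $P_4(A_n)$ is bounded away from zero, and $P_3(A_n)\to0$ as $n\to\infty$.
\item For simple classical groups of rank $r$ over $\F_q$, $P_4(G)$ is bounded away from zero if $r$ and $q$ are both large, and $P_3(G)\to0$ if $r$ and $q$ both tend to infinity.
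\item For simple groups of Lie type of bounded rank, $P_2(G)$ is bounded away from zero.
\end{enumerate}
\end{theorem}

Garzoni and McKemmie \cite[Section~1]{GM} single out classical groups of large rank over small fields as the remaining open case. They also record the conjecture that three elements fail in large rank whatever the field. The only subsequent progress we know of is due to Fulman and Guralnick \cite{FG25}, who showed that $P_3(\SL_n(q))\to0$ as $n\to\infty$, uniformly in $q$. In this paper we solve the problem in all cases.

\begin{theorem}\label{t:four}
There is an absolute constant $\eps>0$ such that $P_4(G)\ge\eps$ for every finite simple group $G$.
\end{theorem}

\begin{theorem}\label{t:three}
There is an absolute constant $c>0$ such that every finite simple group $G$ of Lie type of rank $r$ satisfies
\[
 P_3(G)\ll r^{-c}\qquad\text{and}\qquad P_3^\cc(G)\ll r^{-c}.
\]
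\end{theorem}

Theorem~\ref{t:four} also has a version for conjugacy classes, which extends to almost simple groups.

\begin{theorem}\label{t:classes}
There is an absolute constant $\eps>0$ with the following property. Let $G$ be a finite almost simple group of Lie type with socle $S$, and choose four conjugacy classes of $G$ independently and uniformly at random. Then, with probability at least $\eps$, every subgroup meeting all four classes contains $S$. In particular $P_4^\cc(S)\ge\eps$.
\end{theorem}

By the reasoning behind \eqref{eq:implies}, Theorem~\ref{t:four} contains the Boston--Shalev conjecture, and Theorem~\ref{t:classes} contains the main theorem of \cite{EG}. For the same reason, Theorem~\ref{t:four} cannot be extended to almost simple groups, nor Theorem~\ref{t:classes} to alternating groups: see the examples in \cite{FG03} and \cite[Section~1.1]{EG}.

These probabilities do not tend to $1$, since for instance four random matrices may all have an eigenvector. In large rank, obstructions of this kind are essentially the only ones.

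\begin{theorem}\label{t:structure}
There is an absolute constant $c>0$ with the following property. Let $G$ be a finite simple classical group whose natural (projective) module $V$ has dimension $d$, and let $1\le m\le d$. Choose four conjugacy classes independently, either uniformly or as the classes of uniformly random elements. With probability $1-O(m^{-c})$, every subgroup $H$ meeting all four classes satisfies the following.
\begin{enumerate}
\item $H$ has a composition factor on $V$ of dimension at least $d-m$.
\item If $H$ is irreducible, then either $H=G$, or $G$ is symplectic in characteristic $2$ and $H$ lies in an orthogonal subgroup $\Or^\pm_d(q)$.
\end{enumerate}
\end{theorem}

\subsection{Relation between elements and conjugacy classes}

For a normal subset $E$ of a simple group $G$, let $\mu(E)=|E|/|G|$, and let $\nu(E)$ be the proportion of the conjugacy classes of $G$ that lie in $E$. In alternating groups these two measures are asymptotically singular. In groups of Lie type they have the same negligible sets, uniformly in the rank and the field.

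\begin{theorem}\label{t:compare}
Let $G$ be a finite simple group of Lie type. Two random elements of $G$ are conjugate with probability $\asymp1/k(G)$, and every nonempty normal subset $E$ satisfies
\[
 \mu(E)^2\ll\nu(E)\ll\exp\Bigl(-c\sqrt{\log(1/\mu(E))}\Bigr),
\]
where $c>0$ is an absolute constant.
\end{theorem}

Thus a conjugation-invariant property holds for almost all elements if and only if it holds for almost all classes, and likewise with ``a positive proportion'' in place of ``almost all''. In particular, for simple groups of Lie type the Boston--Shalev conjecture and its analogue for classes are equivalent. An estimate for class sizes that would give this equivalence was suggested, but not proved, in \cite[Section~1.2]{EG}.

The closest earlier results we know of concern characteristic polynomials. Hansen and Schmutz \cite{HS} compared the factors of large degree for a random matrix with those of a random polynomial. Fulman and Guralnick \cite{FG12,FG25} gave pointwise upper bounds for the measure of a class or of a characteristic polynomial, with a loss that is polylogarithmic in the rank.

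The upper bound in Theorem~\ref{t:compare} is optimal apart from the value of $c$. Indeed, the set $E$ of elements of $\SL_n(2)$ whose fixed space has dimension at least $a$ has $\mu(E)\ll2^{-a^2}$ and $\nu(E)\gg2^{-a}$.

\subsection{Anatomy of signed permutations}

Over a large field almost every element is regular semisimple, and so determines a class in the Weyl group. This is the basis of \cite{McK,GM}, and it fails over small fields. We use instead an exact identity, valid for every $q$: up to conjugacy, the semisimple part of a random element is distributed as a random element of a random maximal torus. The identity comes from Lehrer \cite{Le} and Isaacs--Kantor--Spaltenstein \cite{IKS}, and was developed systematically by Niemeyer--Praeger \cite{NP}. A related count underlies the result on $\SL_n(q)$ in \cite{FG25}.

We read the identity as a coupling between an element $g$ and a signed permutation $w$. The factors of the characteristic polynomial of $g$ correspond to the cycles of $w$, except for a part whose degree has an exponential tail. Forbidding cycles of length at most $L$ costs only a factor of order $L$ in probability. So for a large constant $L$ we can forbid these cycles and thereby remove the exceptional part altogether. The same coupling bounds positive and negative moments of the distribution of the characteristic polynomial, which leads to Theorem~\ref{t:compare}.

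We need two results about permutations, both proved in Section~\ref{s:anatomy}. The first is a version of the theorem of Pemantle--Peres--Rivin that survives the conditioning just described, and its proof follows the first moment argument of \cite{EFG}. The second says that three signed permutations have matching sets of \emph{long} cycles. Its proof uses the method of Maier--Tenenbaum \cite{MT} as adapted in \cite{EFG}; signed permutations were treated in this context in \cite{McK}.

\subsection{Notation}

\begin{itemize}[label=$\diamond$]
\item $k(G)$ is the number of conjugacy classes of $G$. Rank means untwisted rank.
\item $A\ll B$ means $A=O(B)$, and $A\asymp B$ means $A\ll B\ll A$. Implied constants are absolute unless we say otherwise.
\item The letter $c$ denotes a positive absolute constant, which may change from line to line. We have not tried to optimize any constant.
\end{itemize}

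\section{Anatomy of signed permutations}\label{s:anatomy}

A \emph{random signed permutation} $w$ of degree $n$ is a uniformly random element of $S_n$ whose cycles carry independent uniformly random signs. This describes the signed cycle type of a uniformly random element of $C_2\wr S_n$. We write $\sgn(w)$ for the product of the signs of the cycles. It is uniform and independent of the underlying permutation.

Let $\Sigma(w)\subset\{0,\dots,n\}$ be the set of total lengths of sets of cycles of $w$. Call $w$ \emph{$L$-rough} if it has no cycle of length at most $L$. In this section $H_k=\sum_{j\le k}1/j$.

\subsection{A Poisson-type estimate}

The following bounds are standard.

\begin{lemma}\label{l:poisson}
Let $n\ge1$ and let $w\in S_n$ be uniformly random.
\begin{enumerate}
\item If $0\le x_j\le B$ for all $j$, then
\[
 h_n:=\E\prod_{\gamma\text{ a cycle of }w}x_{|\gamma|}\le eB\exp\Bigl(\sum_{j\le n}\frac{x_j-1}{j}\Bigr).
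\]
\item If $0\le L<n$ is an integer, then $w$ is $L$-rough with probability at least $1/(2L+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h_0=1$. The cycle through a given point has uniformly distributed length, so $nh_n=\sum_{j\le n}x_jh_{n-j}$. Equivalently, $\sum_ih_iz^i=\exp(\sum_jx_jz^j/j)$. Hence
\[
 nh_n\le B\sum_{i\le n}h_i\le B\exp\Bigl(\sum_{j\le n}x_j/j\Bigr),
\]
and (1) follows from $H_n\le1+\log n$.

For (2), let $x_j$ be the indicator of $j>L$. If $L<n\le2L+1$ then $h_n=1/n$. For larger $n$, induction gives
\[
 nh_n=1+\sum_{i=L+1}^{n-L-1}h_i\ge1+\frac{n-2L-1}{2L+1}=\frac n{2L+1}.\qedhere
\]
\end{proof}

\subsection{Four permutations}

\begin{proposition}\label{p:fourperm}
Let $0\le L<n$, $m\ge1$ and $0\le D\le m/2$. Let $w_1,\dots,w_4$ be independent and uniformly distributed among the $L$-rough elements of $S_n$. The probability that some integer $k\in[m,n-m]$ is within distance $D$ of each of $\Sigma(w_1),\dots,\Sigma(w_4)$ is
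\[
 \ll m^{-c}+(D+1)^4m^{-0.08}.
\]
\end{proposition}

\begin{proof}
Let $w$ be a random $L$-rough permutation, let $\omega_k$ be its number of cycles of length at most $k$, and put $\theta=1.04$. Apply Lemma~\ref{l:poisson} with $x_j=0$ for $j\le L$, $x_j=\theta$ for $L<j\le k$, and $x_j=1$ otherwise. The factor $e^{-H_L}\le1/(L+1)$ cancels the cost of conditioning, so $\E\,\theta^{\omega_k}\ll k^{\theta-1}$. Therefore
\[
 \Prob(\omega_k>\theta\log k)\ll k^{\theta-1-\theta\log\theta}=k^{-c}.
\]
Call $w$ \emph{typical} if $\omega_k\le\theta\log(2k)$ for all $k\ge m/2$. Summing the last bound over powers of two shows that $w$ is typical with probability $1-O(m^{-c})$.

Next let $L<k\le n/2$, and use the same weights with $1/2$ in place of $\theta$. For a uniformly random element of $S_n$, the product of the weights times the number of invariant $k$-sets has expectation
\[
 h_kh_{n-k}\ll e^{-H_L-H_k}\le\frac1{(L+1)k}.
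\]
So for $L$-rough $w$ we have $\E\bigl[2^{-\omega_k}1_{k\in\Sigma(w)}\bigr]\ll1/k$. This is trivially true for $1\le k\le L$ too. As $\theta\log2<0.73$, we obtain
\[
 \Prob\bigl(w\text{ is typical and }k\in\Sigma(w)\bigr)\ll k^{-0.27}\qquad(m/2\le k\le n/2).
\]
Finally, $\Sigma(w)$ is symmetric about $n/2$. Hence the probability that all four $w_i$ are typical and the event in the statement occurs is
\[
 \ll\sum_{k\ge m}\bigl((D+1)k^{-0.27}\bigr)^4\ll(D+1)^4m^{-0.08}.\qedhere
\]
\end{proof}

\subsection{Three signed permutations}

A \emph{match} for signed permutations $w_1,w_2,w_3$ is a choice of a nonempty set of cycles of each $w_i$, such that the three sets have the same total length and each contains an even number of negative cycles.

\begin{proposition}\label{p:threeperm}
With probability $1-O(n^{-c})$, three independent random signed permutations of degree $n$ have a match of total length at most $n^{2/3}$ in which every cycle is longer than $n^{1/400}$.
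\end{proposition}

\begin{proof}
Assume that $n$ is large. We use only cycles of length at most $n^{1/2}$. Their total length has mean at most $n^{1/2}$, so it is at most $n^{2/3}$ with probability $1-O(n^{-1/6})$.

By \cite{AT}, the numbers of $j$-cycles for $j\le n^{1/2}$ are within total variation distance $O(n^{-1/2})$ of independent Poisson variables of means $1/j$. We may therefore replace the $w_i$ by independent multisets $A_i$ of positive integers, in which $j$ has Poisson multiplicity of mean $1/j$, and whose elements carry independent random signs.

Say that $j$ has \emph{level} $t$ if $e^{t-1}<j\le e^t$. Put $t_0=\lceil(\log n)/400\rceil$ and discard all elements of level at most $t_0$. Let $M_{i,t}$ be the number of remaining elements of $A_i$ of level $t$. For $t>t_0$ this is a Poisson variable with mean in $[0.999,1.001]$. Given all the $M_{i,t}$, we regard the elements as labelled independent random variables. An element of level $t$ then takes any particular value with probability $O(e^{-t})$.

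Let $F_T$ be the event that the elements of level at most $T$ contain no match, and let $p(T)=\Prob(F_T)$. Thus $p(T)=1$ for $T\le t_0$. We will prove a recursive inequality for $p$. Fix an integer $T\ge100t_0$.

\medskip
\textbf{Step 1: collisions.}
Choose two independent uniformly random subsets of the elements of $A_i$ of level at most $T$, and let $s_i,s_i'$ be their sums. Let $\Delta$ be the set of possible values of $(s_1-s_3,s_2-s_3)$. By Cauchy--Schwarz, $|\Delta|\ge1/Y$, where
\[
 Y=\Prob(s_1-s_1'=s_2-s_2'=s_3-s_3'\mid A_1,A_2,A_3).
\]
Define $u_i$ by letting $T-u_i$ be the highest level at which the two subsets of $A_i$ differ, with $u_i=T$ if they are equal. Write $Y=\sum_{u=0}^TY_u$, where $Y_u$ is the contribution of the choices with $\max_iu_i=u$.

Let $\kappa>0$ be a small constant and let $K,K'$ be large constants. For $0\le u\le T$ consider the conditions
\begin{enumerate}[(a)]
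\item $M_{i,T-u}\le K2^u$ for each $i$;
\item $\sum_{T-u<t\le T}M_{i,t}\ge0.97u-K$ for each $i$;
\item $Y_u\le K'e^{-2T-\kappa u}$.
\end{enumerate}
Let $B_u$ be the event that $u$ is the least index for which one of them fails. We claim that there is an absolute $\kappa>0$ such that, for any $\eta>0$, we can choose $K$ and $K'$ depending only on $\eta$ so that
\begin{equation}\label{eq:bad}
 \Prob(B_u\mid\text{the elements of level less than }T-u)\le\eta e^{-\kappa u}.
\end{equation}

Conditions (a) and (b) are independent of the conditioning. By Markov's inequality, (a) fails with probability $O(2^{-u}/K)$. Since $T\ge100t_0$, the sum in (b) is Poisson with mean at least $0.98u$. By Chernoff's bound, (b) fails with probability $O(e^{-cK-cu})$.

For (c), condition further on all the $M_{i,t}$, and suppose that (b) holds for every index up to $u$. By symmetry, consider parameters $u_1\le u_2\le u_3=u$. The subsets have these parameters with probability at most $8^K2^{-0.97(u_1+u_2+u)}$. Fix such subsets. For $i=1,2$, if $u_i<T$ then pick an element of $A_i$ of level $T-u_i$ lying in exactly one of the two subsets. Reveal all the other elements. The equations defining $Y$ now determine the picked elements, so they hold with probability $O(e^{u_1-T}e^{u_2-T})$. Since $0.672<0.97\log2<1$, the conditional expectation of $Y_u$ is
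\[
 \ll8^Ke^{-2T}\sum_{u_1,u_2\le u}e^{u_1+u_2}\,2^{-0.97(u_1+u_2+u)}\ll8^Ke^{-2T-0.016u}.
\]
Markov's inequality now gives \eqref{eq:bad}, if $\kappa\le0.008$ is small enough and we choose first $K$ and then $K'$ large enough.

We fix $\eta$ so that
\begin{equation}\label{eq:eta}
 \eta\sum_{u\ge0}e^{-\kappa u}e^{\kappa(u+1)/2}\le1/2.
\end{equation}
From now on $K$ and $K'$ are absolute constants.

\medskip
\textbf{Step 2: completing a match.}
Condition on the elements of level at most $T$, and suppose that no $B_u$ occurs. By (a), these elements have sum at most $R=4Ke^T$ in each $A_i$, so $\Delta\subset[-R,R]^2$. By (c), $|\Delta|\gg R^2$.

For $(x,y)\in\Delta$ and an integer $a_3\in(2R,3R]$, put $a_1=a_3-x$ and $a_2=a_3-y$. Fix subsets realizing $(x,y)$. If each $A_i$ contains $a_i$ with the appropriate sign, then adjoining $a_i$ to the $i$-th subset gives a match. The event that $A_i\cap(R,4R]$ consists exactly of $a_i$ with this sign, for $i=1,2,3$, has probability $\gg R^{-3}$. There are $\gg R^3$ such events and they are disjoint. So with conditional probability at least some absolute $c_0\in(0,1)$ there is a match among the elements of level at most $T+h$, where $h=\lceil\log(16K)\rceil$.

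\medskip
\textbf{Step 3: the recursion.}
Since $F_T\subset F_{T-u-1}$, \eqref{eq:bad} gives $\Prob(F_T\cap B_u)\le\eta e^{-\kappa u}p(T-u-1)$. Together with Step~2, this yields
\[
 p(T+h)\le(1-c_0)p(T)+c_0\eta\sum_{u=0}^Te^{-\kappa u}p(T-u-1)\qquad(T\ge100t_0).
\]
Choose $0<c_1\le\kappa/2$ with $e^{-c_1h}\ge1-c_0/2$. We claim that $p(T)\le e^{-c_1(T-100t_0-h)}$ for all $T$. This is trivial for $T\le100t_0+h$, and follows in general by induction from the recursion and \eqref{eq:eta}. Taking $T=\lfloor(\log n)/2\rfloor$ gives $p(T)\ll n^{-c_1/4}$.
\end{proof}

\section{Preliminaries for groups of Lie type}\label{s:prelim}

\subsection{Definitions}

We refer to \cite{Ca,KL} for background. Throughout, $n$ exceeds a large absolute constant, $q$ is any prime power, and $\Gamma$ is one of the following groups.

\begin{itemize}[label=$\diamond$]
\item \emph{Linear and unitary cases:} $\Gamma$ is a subgroup of $\GL_n(q)$ or $\GU_n(q)$ containing the derived subgroup and the centre. We put $X=\GL_n$ and $\rho=1$.
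\item \emph{Symplectic and orthogonal cases:} $\Gamma$ is $\Sp_{2n}(q)$, $\Spin^\pm_{2n}(q)$, or $\Spin_{2n+1}(q)$ with $q$ odd. We let $X$ be the corresponding simply connected algebraic group, and put $\rho=2$.
\end{itemize}

Let $\sigma$ be the appropriate Steinberg endomorphism of $X$, so that $\Gamma\le X_\sigma$. Put
\[
 Z=Z(\Gamma),\qquad Q=q^n/|X_\sigma:\Gamma|.
\]
Every simple classical group $S$ of large rank has the form $\Gamma/Z$. In the linear and unitary cases, so does every group between $S$ and $\Inndiag(S)$.

Let $V$ be the natural module and $d$ its dimension. The field of scalars is $\F=\F_{q^2}$ in the unitary case and $\F=\F_q$ otherwise. Let $I$ be the full isometry group of $V$, with $I=\GL(V)$ in the linear case. We write $f_g$ for the characteristic polynomial of $g$ on $V$, and $\cP=\{f_g:g\in\Gamma\}$.

All polynomials are monic with nonzero constant term. Define $f^*$ by replacing each root $\lambda$ of $f$ by $\lambda^{-q}$ in the unitary case, and by $\lambda^{-1}$ in the symplectic and orthogonal cases. As in \cite{EG}, call $f\in\F[z]$ \emph{palindromic} if $f^*=f$. In the linear case we declare every $f\in\F[z]$ to be palindromic.

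An \emph{atom} is a minimal nonconstant palindromic polynomial. It is either irreducible or of the form $hh^*$ with $h\ne h^*$ irreducible. Every palindromic polynomial is uniquely a product of atoms.

For $D\ge1$, when $\rho=1$ there are $q^{D-1}$ palindromic polynomials of degree $D$ with each admissible constant term. When $\rho=2$ there are at most $2q^{\lfloor D/2\rfloor}$ of degree $D$ in total. See \cite[(2.1)]{EG}. We put $|h|=q^{(\deg h)/\rho}$.

We measure the degeneracy of $f\in\cP$ by two quantities.
\begin{itemize}[label=$\diamond$]
\item $a(f)$ is the number of repeated roots of $f$, counted with multiplicity.
\item $b(f)$ is the largest degree of a divisor of $f$ over $\overline\F$ of the form $h(z^t)$ with $t\ge2$.
\end{itemize}
For fixed $t$, the divisors of this form are closed under least common multiples. So the largest one is unique, and hence it is defined over $\F$ and palindromic. We call a factor of $f$ \emph{simple} if all its roots are simple roots of $f$.

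\subsection{Tori and polynomials}\label{s:tori}

Let $T$ be a $\sigma$-stable maximal torus of $X$ with Weyl group $W$. For $w\in W$ let $T_w=\{s\in T:s^\sigma=s^w\}$. Conjugation in $X$ identifies $T_w$ with a maximal torus of $X_\sigma$ of type $w$. The next lemma holds for every connected reductive group with a Steinberg endomorphism. We recall the proof.

\begin{lemma}[\cite{Le,IKS,NP}]\label{l:coupling}
If $\varphi$ is a class function on $X_\sigma$ that depends only on the semisimple part, then
\[
 \E_{g\in X_\sigma}\varphi(g)=\E_{w\in W}\,\E_{s\in T_w}\varphi(s).
\]
\end{lemma}

\begin{proof}
The number of elements with semisimple part $s$ is the number of unipotent elements of $(C_X(s)^\circ)_\sigma$. By two theorems of Steinberg \cite[Theorems~3.4.1 and~6.6.1]{Ca}, this equals the number of $\sigma$-stable maximal tori of $C_X(s)^\circ$. These are the $\sigma$-stable maximal tori of $X$ containing $s$. Hence $\sum_g\varphi(g)=\sum_{T'}\sum_{s\in T'_\sigma}\varphi(s)$, where $T'$ runs over all $\sigma$-stable maximal tori. Finally, if the $\sigma$-conjugacy class of $w$ has density $\beta$ in $W$, then there are $\beta|X_\sigma|/|T_w|$ tori of type $w$.
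\end{proof}

Let $S_w\le T_w$ correspond to the intersection of the torus with $\Gamma$. It has index $|X_\sigma:\Gamma|$, because for $X=\GL_n$ every maximal torus of $X_\sigma$ has all possible determinants. By Lemma~\ref{l:coupling}, we may couple a uniformly random $g\in\Gamma$ with a uniformly random $w\in W$ and a uniformly random $s\in S_w$ so that
\[
 f_g=f_s.
\]
We always use this coupling.

We now recall the standard description of the maximal tori. The type $w$ may be regarded as a random signed permutation of degree $n$, conditioned on $\sgn(w)=\pm$ when $\Gamma=\Spin_{2n}^\pm(q)$. In the linear and unitary cases the signs are an extra decoration with no meaning. Up to isogeny, $T_w$ is a product of cyclic groups of order $q^\ell\pm1$, one for each cycle of length $\ell$. Thus
\begin{equation}\label{eq:torus}
 |S_w|=Q\prod_{\gamma\text{ a cycle of }w}\bigl(1\pm q^{-|\gamma|}\bigr).
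\end{equation}
Correspondingly, $f=f_s$ is a product of \emph{blocks}, one for each cycle, times $z-1$ if $\Gamma=\Spin_{2n+1}(q)$. The block of a cycle of length $\ell$ has degree $\rho\ell$ and is a power of an atom.

Call a cycle \emph{simple} if its block is a simple factor of $f$. Call it \emph{elliptic} if it is negative (symplectic and orthogonal cases) or has odd length (unitary case). In the linear case every cycle is elliptic. We will use the following facts.

\begin{enumerate}[label=(T\arabic*)]
\item The block of a simple cycle is an atom. It is irreducible if and only if the cycle is elliptic.
\item If a cycle is not simple, then all roots of its block are repeated roots of $f$. In particular, every cycle longer than $a(f)$ is simple.
\item Every palindromic divisor of $f$ has degree $\rho k+x$ with $k\in\Sigma(w)$ and $0\le x\le a(f)+d-\rho n$.
\end{enumerate}

Let $\mu(f)$ be the proportion of elements of $\Gamma$ with characteristic polynomial $f$.

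\begin{lemma}\label{l:moments}
We have $\sum_{f\in\cP}\mu(f)^2\ll Q^{-1}$ and $\sum_{f\in\cP}\mu(f)^{-2}\ll Q^3$.
\end{lemma}

\begin{proof}
For $f\in\cP$ let $R_w(f)$ be the number of $s\in T_w$ with $f_s=f$. All such $s$ lie in $S_w$, so
\[
 \mu(f)=\E_w\,R_w(f)/|S_w|.
\]
An element $s\in T$ lies in some $T_w$ if and only if its $W$-orbit $\mathcal O$ is $\sigma$-stable. In that case it lies in $T_w$ for a proportion $1/|\mathcal O|$ of all $w$. Hence $\E_wR_w(f)$ is the number of $\sigma$-stable $W$-orbits on $T$ with characteristic polynomial $f$.

This number is at least $1$, as $f\in\cP$. It is at most $4$: the eigenvalues determine the orbit in $\GL_n$ and $\Sp_{2n}$, they leave at most two possibilities in $\SO_d$, and each of those has at most two lifts to $\Spin_d$.

Apply Jensen's inequality to the convex functions $x^{\pm2}$, with weights proportional to $R_w(f)$. This gives $\mu(f)^{\pm2}\ll\E_wR_w(f)|S_w|^{\mp2}$, and so
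\[
 \sum_{f\in\cP}\mu(f)^{\pm2}\ll\E_w|S_w|^{1\mp2}\ll Q^{1\mp2}.
\]
The last step follows from \eqref{eq:torus} and Lemma~\ref{l:poisson}(1) with $x_j=(1-2^{-j})^{-3}$.
\end{proof}

\subsection{Counting polynomials and classes}

Let $u(f)$ be the number of conjugacy classes of $\Gamma$ with characteristic polynomial $f$.

\begin{lemma}\label{l:count}
We have $\sum_{f\in\cP}u(f)^8q^{a(f)/24}\ll Q$ and $\sum_{f\in\cP}q^{b(f)/24}\ll Q$.
\end{lemma}

\begin{proof}
We first show that, for an absolute constant $C$,
\begin{equation}\label{eq:u}
 u(f)\ll\prod_{P^j\|f,\ j\ge2}e^{C\sqrt j},
\end{equation}
where $P$ runs over atoms. We use the classification of conjugacy classes in $I$; see \cite{Wa}, and \cite[Chapter~7]{LS} for unipotent classes in all characteristics. An $I$-class with characteristic polynomial $f$ is specified by a partition of $j$ for each $P^j\|f$. For $P=z\pm1$ in the symplectic and orthogonal cases there are in addition boundedly many choices for each distinct part size. There are $e^{O(\sqrt j)}$ partitions of $j$, each with $O(\sqrt j)$ distinct parts. So \eqref{eq:u} holds for $I$-classes.

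In the symplectic and orthogonal cases, each $I$-class gives rise to at most $8$ classes of $\Gamma$. In the linear and unitary cases, the class $g^I$ splits into $|I:\Gamma C_I(g)|$ classes. This index is at most $j$ whenever $P^j\|f$. Indeed, on the $P$-component of $V$ the centralizer of the semisimple part of $g$ is a $j$-dimensional linear or unitary group over an extension field. Its centre commutes with $g$ and has every $j$-th power in $\det I$ as a determinant. This proves \eqref{eq:u}.

Next, the counts of palindromic polynomials give $|\cP|\ll Q$ and, for palindromic $h$ of degree $D\ge2$,
\begin{equation}\label{eq:div}
 |\{f\in\cP:h\mid f\}|\ll Q|h|^{-2/3}.
\end{equation}
Indeed, if $\rho=1$ then the left side is $O(Q/|h|)$ for $D<n$ and at most $1$ for $D=n$. If $\rho=2$ it is $O(Qq^{-\lfloor D/2\rfloor})$, and $\lfloor D/2\rfloor\ge D/3$.

Sort the $f\in\cP$ according to the factor $h$ formed by their repeated roots. Then $q^{a(f)/24}\le|h|^{1/12}$, so \eqref{eq:u} and \eqref{eq:div} give
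\[
 \sum_{f\in\cP}u(f)^8q^{a(f)/24}\ll Q\prod_P\Bigl(1+\sum_{j\ge2}e^{8C\sqrt j}|P|^{-7j/12}\Bigr)
 =Q\prod_P\bigl(1+O(|P|^{-7/6})\bigr)\ll Q.
\]
Here we used that $|P|\ge\sqrt2$ and that there are $O(q^{D/\rho})$ atoms of degree $D$.

Finally, there are $O(q^{D/(2\rho)})$ palindromic polynomials of degree $D$ of the form $h(z^t)$ with $t\ge2$. By \eqref{eq:div}, the number of $f\in\cP$ with $b(f)=D$ is $O(Qq^{-D/12})$. The second estimate follows.
\end{proof}

By Lemma~\ref{l:moments} and Cauchy--Schwarz, every $\mathcal F\subset\cP$ satisfies
\begin{equation}\label{eq:small}
 \mu(\mathcal F)\ll(|\mathcal F|/Q)^{1/2}.
\end{equation}
Combined with Lemma~\ref{l:count}, this shows that a uniformly random $g\in\Gamma$ has
\begin{equation}\label{eq:tail}
 \Prob\bigl(a(f_g)\ge x\text{ or }b(f_g)\ge x\bigr)\ll q^{-x/48}.
\end{equation}

\subsection{Comparison of the two measures}

For a conjugacy class $C$ of $\Gamma$ put $\mu(C)=|C|/|\Gamma|$. Define a second probability measure $\nu$ on the classes of $\Gamma$ by choosing a uniformly random class of $\Gamma/Z$, and then a uniformly random class of $\Gamma$ above it. Let $\nu(f)$ be the total measure of the classes with characteristic polynomial $f$.

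\begin{proposition}\label{p:compare}
Let $k\le4$ and let $E$ be a set of $k$-tuples of conjugacy classes of $\Gamma$.
\begin{enumerate}
\item $\mu^{\otimes k}(E)^2\ll\nu^{\otimes k}(E)$.
\item If membership of $E$ depends only on the characteristic polynomials, then also $\nu^{\otimes k}(E)^2\ll\mu^{\otimes k}(E)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The classes above a given class of $\Gamma/Z$ form an orbit under multiplication by $Z$. Let $t(C)$ be the order of the stabilizer of $C$ in $Z$. Then $\nu(C)=t(C)/\sum_{C'}t(C')$.

Let $f$ be the characteristic polynomial of $C$. If $\rho=2$ then $t(C)\le4$. If $\rho=1$ then $f$ is a polynomial in $z^{t(C)}$. In either case $1\le t(C)\ll1+b(f)$. Put $v(f)=u(f)(1+b(f))^2$. By Lemma~\ref{l:count} and Cauchy--Schwarz,
\begin{equation}\label{eq:v}
 \sum_{f\in\cP}v(f)^4\ll Q.
\end{equation}
Hence $\sum_Ct(C)\ll Q$. Also $\sum_Ct(C)\ge|\cP|\gg Q$, by \eqref{eq:small} with $\mathcal F=\cP$. Therefore
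\begin{equation}\label{eq:nu}
 1/Q\ll\nu(C)\ll(1+b(f))/Q.
\end{equation}
Now Lemma~\ref{l:moments} gives
\begin{equation}\label{eq:chi}
 \sum_C\frac{\mu(C)^2}{\nu(C)}\ll Q\sum_f\mu(f)^2\ll1
\end{equation}
and
\[
 \sum_f\frac{\nu(f)^2}{\mu(f)}\ll Q^{-2}\Bigl(\sum_fv(f)^4\Bigr)^{1/2}\Bigl(\sum_f\mu(f)^{-2}\Bigr)^{1/2}\ll1.
\]
The corresponding sums over $k$-tuples are the $k$-th powers of these two sums. Both assertions follow by Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:compare}]
\textbf{Case 1: large rank.} Write $G=\Gamma/Z$. The measures $\mu$ and $\nu$ on $\Gamma$ are $Z$-invariant and project to the measures of the same names on $G$. So the sum in \eqref{eq:chi} equals $k(G)$ times the probability that two random elements of $G$ are conjugate. This sum is $O(1)$, and it is at least $1$ by Cauchy--Schwarz. The lower bound for $\nu(E)$ is Proposition~\ref{p:compare}(1).

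For the upper bound, let $C$ be a class of $\Gamma$ with characteristic polynomial $f$, and write $a=a(f)$ and $b=b(f)$. If $f_g=f$, then $C_I(g)$ is the direct product of a group whose order depends only on $f$ and a subgroup of $\GL_a(\F)$. By the proof of \eqref{eq:u}, passing from $I$ to $\Gamma$ changes the class size by a factor $O(1+a)$, and $u(f)\ll e^{O(a)}$. Hence $\mu(f)\ll q^{O(a^2)}\mu(C)$, and \eqref{eq:nu} gives
\[
 \frac{\nu(C)}{\mu(C)}\ll q^{O(a^2)}\,\xi(f),\qquad\text{where }\xi(f)=\frac{1+b}{Q\mu(f)}.
\]
By \eqref{eq:v}, \eqref{eq:nu}, Lemmas~\ref{l:moments} and~\ref{l:count}, and Cauchy--Schwarz,
\[
 \E_\nu\,\xi\ll Q^{-2}\sum_f\frac{v(f)}{\mu(f)}\ll1,\qquad
 \E_\nu\,q^{a/48}\ll Q^{-1}\sum_fv(f)q^{a(f)/48}\ll1.
\]
Let $y\ge1$. If $\nu(C)>y\mu(C)$, then either $\xi(f)\gg y^{1/2}$ or $a^2\log q\gg\log y$. In the second case $a\log q\gg\sqrt{\log y}$. By Markov's inequality,
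\[
 \nu(E)\le y\mu(E)+O\bigl(e^{-c\sqrt{\log y}}\bigr).
\]
Take $y=\mu(E)^{-1/2}$.

\medskip
\textbf{Case 2: bounded rank.} We may ignore finitely many groups. Write $G=X_\sigma/Z(X_\sigma)$, where now $X$ is simple and simply connected of rank $r$ and $\sigma$ has large level $q$. Implied constants may depend on $r$.

By \cite{FG12}, $k(X_\sigma)=q^r+O(q^{r-1})$ and every centralizer in $X_\sigma$ has order $\gg q^r$. By \cite{GL}, a proportion $1-O(1/q)$ of the elements are regular semisimple. Their centralizers are tori, of order $q^r+O(q^{r-1})$. So all but $O(q^{r-1})$ classes of $X_\sigma$ are regular semisimple.

It follows that $k(G)\asymp q^r$, that every class $C$ of $G$ has $\mu(C)\ll q^{-r}$, and that all but $O(q^{r-1})$ classes have $\mu(C)\gg q^{-r}$. This gives the statement on conjugate pairs, and also $\mu(E)\ll\nu(E)\ll\mu(E)+1/q$. Finally $1/q\le\mu(E)^c$, because $\mu(E)\ge1/|G|\ge q^{-O(1)}$.
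\end{proof}

\subsection{Maximal subgroups of classical groups}

We use Aschbacher's classes $\cC_1,\dots,\cC_8,\mathcal S$ \cite{As,KL}. Members of $\cC_1$ are reducible. Members of $\cC_2$ preserve a decomposition of $V$ into subspaces of equal dimension; outside the linear case these are either nondegenerate or a pair of totally singular subspaces. Members of $\cC_3$ preserve an extension field structure of prime degree.

Let $\Gamma_1$ be a group with $Z\Gamma'\le\Gamma_1\le\Gamma$. There are at most $n$ such groups. Call a maximal subgroup $M$ of $\Gamma_1$ \emph{small} if it does not contain $\Gamma'$, lies in one of $\cC_4,\dots,\cC_8,\mathcal S$, and is not a subgroup $\Or_{2n}^\pm(q)$ of $\Sp_{2n}(q)$ with $q$ even. We need two published bounds.

\begin{itemize}[label=$\diamond$]
\item A small subgroup $M$ has $k(M)\le q^{n/2+O(1)}$. See \cite[Section~7]{FG12}, and the proof of \cite[Theorem~4.4]{EG}.
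\item The group $\Gamma_1/Z$ has $O(n^6+n\log\log q)$ conjugacy classes of maximal subgroups \cite[Theorem~6.3]{GLT}.
\end{itemize}

Let $\cE\subset\cP$ be the set of characteristic polynomials of elements of small subgroups, for all $\Gamma_1$. Then $|\cE|\le n^{O(1)}q^{n/2+O(1)}$. Since $n$ is large, \eqref{eq:small} gives
\begin{equation}\label{eq:E}
 \mu(\cE)\ll q^{-n/5}.
\end{equation}

Let $0\le m<d/3$. Call $(f_1,\dots,f_4)\in\cP^4$ \emph{$m$-generic} if the following conditions hold.

\begin{enumerate}[label=(G\arabic*)]
\item No integer $y$ with $m<y<d-m$ is the degree of a palindromic divisor of every $f_i$.
\item $f_1$ has a simple irreducible palindromic factor of degree greater than $m$.
\item No prime divides the degrees of all simple irreducible factors of all the $f_i$.
\item $f_1\notin\cE$, and $b(f_i)^2<d/2$ for each $i$.
\end{enumerate}

\begin{lemma}\label{l:generic}
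Let $H\le\Gamma$ contain elements $g_1,\dots,g_4$ whose characteristic polynomials form an $m$-generic quadruple. Then $H$ has a composition factor on $V$ of dimension at least $d-m$. If $H$ is irreducible, then either $H\ge\Gamma'$, or $\Gamma=\Sp_{2n}(q)$ with $q$ even and $H$ lies in a subgroup $\Or^\pm_{2n}(q)$.
\end{lemma}

\begin{proof}
We group the composition factors of $H$ on $V$ into \emph{pieces}. In the linear case each factor is a piece. Otherwise $V$ is self-dual, where the dual is twisted by the field involution in the unitary case. We can then take each piece to be either one self-dual factor or a pair of mutually dual factors.

Any collection of pieces gives a palindromic divisor of every $f_i$. By (G1), its total dimension is not strictly between $m$ and $d-m$. Since $m<d/3$, adding pieces one at a time shows that they cannot all have dimension at most $m$. So some piece has dimension at least $d-m$.

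The factor in (G2) must divide the characteristic polynomial of $g_1$ on this piece. If the piece were a dual pair, that polynomial would have the form $hh^*$, and the factor would not be simple. So the piece is a single composition factor.

Now suppose that $H$ is irreducible, does not contain $\Gamma'$, and does not lie in an orthogonal subgroup as in the statement. As $\Gamma'$ is perfect, $HZ$ does not contain $\Gamma'$ either. Hence $HZ$ lies in a maximal subgroup $M$ of $\Gamma_1=HZ\Gamma'$, and $M$ does not contain $\Gamma'$. By (G4), $M$ is not small. By Aschbacher's theorem, $M$ belongs to $\cC_2$ or $\cC_3$.

In both cases $M$ permutes the summands of a decomposition of $V\otimes\overline\F$ into $t\ge2$ subspaces of equal dimension. For $\cC_3$ the summands are the eigenspaces of the extension field, and the Galois group permutes them regularly. For each $\ell\ge2$, the summands lying in $\ell$-cycles of $g_i$ contribute a factor of $f_i$ of the form $h(z^\ell)$. Their total dimension is thus at most $b(f_i)$, and is zero unless $\ell\le b(f_i)$. By (G4), each $g_i$ fixes more than half of the summands.

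\emph{Case 1: $M\in\cC_3$.} Each $g_i$ fixes every summand, so is linear over the extension field of prime degree $t$. Thus $f_i$ is a norm from this field. Its irreducible factors of degree prime to $t$ therefore have multiplicity divisible by $t$. This contradicts (G3).

\emph{Case 2: $M\in\cC_2$, with two totally singular summands.} Then $g_1$ fixes both, so $f_1=hh^*$. This contradicts (G2).

\emph{Case 3: any other $M\in\cC_2$.} Taking $\lfloor t/2\rfloor$ fixed summands shows that every $f_i$ has a palindromic divisor of degree $\lfloor t/2\rfloor d/t\in[d/3,d/2]$. This contradicts (G1).
\end{proof}

\begin{lemma}\label{l:likely}
Let $m\le n^{1/10}$. The characteristic polynomials of four independent uniformly random elements of $\Gamma$ satisfy \textup{(G2)--(G4)} with probability $1-O(n^{-c})$.
\end{lemma}

\begin{proof}
Put $x=n^{1/10}$. By \eqref{eq:tail} and \eqref{eq:E}, we may assume that (G4) holds and that $a(f_i)<x$ for each $i$. By (T2), all cycles of the coupled permutations $w_i$ that are longer than $x$ are simple. In the estimates below, conditioning on $\sgn(w_i)$ costs at most a factor $2$ for each $i$.

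By Lemma~\ref{l:poisson}(1), the probability that $w_1$ has no elliptic cycle longer than $x$ is $O((x/n)^{1/2})$. If there is such a cycle then (G2) holds, by (T1).

Suppose that (G2) holds but (G3) fails for a prime $t$. Then $t\le d$. By (T1), $t$ divides the length of every positive cycle longer than $x$ in every $w_i$. Apply Lemma~\ref{l:poisson}(1) with $x_j=1/2$ if $j>x$ and $t\nmid j$, and $x_j=1$ otherwise. It shows that for each $i$ this has probability $O((x/n)^{(1-1/t)/2})$. The total probability is therefore
\[
 \ll\sum_{t\le d\text{ prime}}(x/n)^{2(1-1/t)}\ll n^{-0.9}+d\,n^{-1.2}\ll n^{-0.2}.\qedhere
\]
\end{proof}

\section{Diagonally almost simple groups}

Let $S$ be a finite simple group of Lie type. Call a tuple $(g_1,\dots,g_k)$ of elements of $\Inndiag(S)$ \emph{robust} if
\[
 \langle g_1^{\alpha_1},\dots,g_k^{\alpha_k}\rangle\ge S\qquad\text{for all }\alpha_1,\dots,\alpha_k\in\Aut(S).
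\]
This property depends only on the conjugacy classes of the $g_i$. For elements of $S$ it implies invariable generation.

\subsection{Bounded rank}

Here we only need to combine known results.

\begin{proposition}\label{p:bounded}
Let $S$ have rank $r$, and assume that $|S|$ is large in terms of $r$. Then a proportion $\gg_r1$ of the pairs of elements of $S$, and of the pairs of conjugacy classes of $S$, are robust.
\end{proposition}

\begin{proof}
Write $S=X_\sigma/Z(X_\sigma)$ with $X$ simply connected. Kantor, Lubotzky and Shalev \cite[Theorem~5.1 and its proof]{KLS} exhibit a robust pair $(s_1,s_2)$ in $S$, consisting of semisimple elements when $q$ is large. Let $T_i$ be a maximal torus of $X_\sigma$ containing a lift of $s_i$.

Call $y\in X_\sigma$ \emph{good} if it is regular semisimple and every maximal subgroup containing $y$ contains the torus $C_{X_\sigma}(y)$. The proportion of good elements tends to $1$ as $q\to\infty$. For $r=1$ this follows from the list of subgroups of $\SL_2(q)$. For $r\ge2$ it is shown in \cite[Section~3.1]{GM}, building on \cite{FG03}, that almost every $y$ is regular semisimple and has the following property: each maximal subgroup containing $y$ is of the form $K_\sigma$, with $K$ closed of maximal rank and $y\in K^\circ$. Such a group $K^\circ$ contains the unique maximal torus through $y$.

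Let $E_i$ be the image in $S$ of the set of good elements conjugate into $T_i$. By Lemma~\ref{l:coupling}, $\mu(E_i)\ge1/|W|-o(1)$. By Theorem~\ref{t:compare}, also $\nu(E_i)\gg_r1$. A maximal subgroup of $S$ that contains an automorphic image of an element of $E_i$ contains an automorphic image of $s_i$. Hence every pair in $E_1\times E_2$ is robust.
\end{proof}

\subsection{Four elements of a classical group}

We return to the notation of Section~\ref{s:prelim}. Let $g_1,g_2,\dots$ be independent uniformly random elements of $\Gamma$, with characteristic polynomials $f_i$ and coupled signed permutations $w_i$.

\begin{proposition}\label{p:large}
There are absolute constants $n_0$ and $\eps>0$ such that, if $n\ge n_0$, a proportion at least $\eps$ of the quadruples of elements of $\Gamma/Z$, and of the quadruples of conjugacy classes of $\Gamma/Z$, are robust.
\end{proposition}

\begin{proof}
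By Proposition~\ref{p:compare}(1) it suffices to consider elements. Let $L$ be a large integer. Let $R$ be the event that $w_1,\dots,w_4$ are $L$-rough and, if $\Gamma$ is $\Sp_{2n}(q)$ or $\Spin_{2n+1}(q)$, that $\sgn(w_1)\ne\sgn(w_2)$. By Lemma~\ref{l:poisson}(2),
\[
 \Prob(R)\ge\tfrac12(2L+1)^{-4}.
\]
Conditional on $R$, the underlying permutations are independent and uniform among the $L$-rough ones. Apply Proposition~\ref{p:fourperm} with $m=L$ and $D=0$. With conditional probability $1-O(L^{-c})$,
\begin{equation}\label{eq:disjoint}
 \Sigma(w_1)\cap\dots\cap\Sigma(w_4)=\{0,n\}.
\end{equation}

If $R$ holds and $f_i$ has a repeated root, then some cycle of $w_i$ is not simple. That cycle is longer than $L$, so $a(f_i)>L$ by (T2). By \eqref{eq:tail}, this has conditional probability $O(L^42^{-L/48})$.

Fix $L$ so that these two error terms add up to at most $1/4$. Then choose $n_0$ so that, by Lemma~\ref{l:likely}, conditions (G2)--(G4) with $m=1$ fail with probability at most $\Prob(R)/4$. With probability at least $\frac14(2L+1)^{-4}$, all of the following now hold: the event $R$, equation \eqref{eq:disjoint}, conditions (G2)--(G4), and the square-freeness of every $f_i$. Assume that they do. We deduce two properties.

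\begin{enumerate}[(i)]
\item By (T3) and \eqref{eq:disjoint}, the quadruple $(f_i)$ is $1$-generic if $\Gamma=\Spin_{2n+1}(q)$, and $0$-generic otherwise.
\item If $\Gamma$ is $\Sp_{2n}(q)$ or $\Spin_{2n+1}(q)$, then $f_i$ has no linear factor, apart from $z-1$ in the second case. By (T1), the numbers of irreducible atoms dividing $f_1$ and $f_2$ have opposite parities.
\end{enumerate}

As $n$ is large, every automorphism of the socle $S$ of $\Gamma/Z$ is induced by a semilinear similarity of $V$, possibly composed with duality in the linear case. Such maps preserve $\cE$, the function $b$, and the degrees and multiplicities of the atoms and irreducible factors of a characteristic polynomial. So does multiplication by an element of $Z$. Thus square-freeness, (i) and (ii) persist when we apply arbitrary automorphisms to the $g_i$ separately. It therefore suffices to show that they force $H=\langle g_1,\dots,g_4\rangle$ to contain $\Gamma'$.

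Suppose not. By Lemma~\ref{l:generic} there are two possibilities. In the first, $\Gamma=\Sp_{2n}(q)$ with $q$ even, and $H$ preserves a nondegenerate quadratic form on $U=V$. In the second, $\Gamma=\Spin_{2n+1}(q)$ and $H$ has composition factors of dimensions $1$ and $2n$. Then $H$ fixes a line or a hyperplane, and hence a line. By (ii), this line is the $1$-eigenspace of $g_1$. It is nondegenerate, since $1$ is a simple root of $f_1$. Let $U$ be its orthogonal complement.

In both cases $U$ is a nondegenerate quadratic space of dimension $2n$, on which $g_1$ and $g_2$ act as isometries. For $i=1,2$, it is the orthogonal sum of the spaces $\ker P(g_i)$, where $P\ne z-1$ runs over the atoms dividing $f_i$. Such a space has minus type if $P$ is irreducible and plus type otherwise. By (ii), $U$ has both types, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:structure}]
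We may assume that $m$, and hence $d$, is large. Write $G=\Gamma/Z$. After decreasing $c$, we may also assume that $m\le n^{1/10}$. By Lemma~\ref{l:generic} and Proposition~\ref{p:compare}(2), it suffices to show that $(f_1,\dots,f_4)$ is $m$-generic with probability $1-O(m^{-c})$. Lemma~\ref{l:likely} deals with (G2)--(G4).

Put $D=m^{1/100}$. By \eqref{eq:tail} we may assume that $a(f_i)+1\le D$ for each $i$. If (G1) fails for some $y$, then $k=\lfloor y/\rho\rfloor$ lies in $[m/3,n-m/3]$. By (T3), $k$ is within distance $D$ of every $\Sigma(w_i)$. By Proposition~\ref{p:fourperm} with $L=0$, this has probability $O(m^{-c})$.
\end{proof}

\subsection{Three elements of a classical group}

\begin{proof}[Proof of Theorem~\ref{t:three}]
We may assume that $r$ is large, and write $G=\Gamma/Z$. Call $(f_1,f_2,f_3)\in\cP^3$ \emph{matched} if there are simple palindromic factors $h_i$ of $f_i$ such that
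\begin{itemize}[label=$\diamond$]
\item the $h_i$ have the same degree, which lies in $[1,d/3]$;
\item in the orthogonal case, each $h_i$ has no root $\pm1$ and is divisible by an even number of irreducible atoms.
\end{itemize}

Suppose that the characteristic polynomials of $g_1,g_2,g_3$ are matched. The subspaces $U_i=\ker h_i(g_i)$ are $g_i$-invariant and have the same dimension. As $h_i$ is coprime to $f_i/h_i$, they are nondegenerate outside the linear case. In the orthogonal case they all have plus type. By Witt's lemma they lie in one $I$-orbit. They even lie in one $\Gamma'$-orbit, because an isometry can be moved into the image of $\Gamma'$ by adjusting it on a complement of $U_1$. So suitable conjugates of $g_1,g_2,g_3$ fix the same proper nonzero subspace, and their images do not invariably generate $G$.

By \eqref{eq:tail}, with probability $1-O(n^{-c})$ we have $a(f_i)\le n^{1/400}$ for $i=1,2,3$. With probability $1-O(n^{-c})$, the permutations $w_1,w_2,w_3$ have a match as in Proposition~\ref{p:threeperm}; conditioning on their signs multiplies the failure probability by at most $8$. When both events occur, the cycles of the match are simple by (T2). By (T1), the products of their blocks show that $(f_1,f_2,f_3)$ is matched.

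Thus the set of unmatched triples has $\mu^{\otimes3}$-measure $O(n^{-c})$. By Proposition~\ref{p:compare}(2), it has $\nu^{\otimes3}$-measure $O(n^{-c/2})$.
\end{proof}

\subsection{Finishing the proof for simple groups}

\begin{proof}[Proof of Theorem~\ref{t:four}]
Groups of prime order are trivial to handle. Every nonabelian finite simple group is invariably generated by two elements \cite[Theorem~1.3]{KLS}, so we may ignore finitely many groups. By the classification, $G$ is then alternating or of Lie type. Alternating groups are covered by Theorem~\ref{t:known}(1). Classical groups with $n\ge n_0$ are covered by Proposition~\ref{p:large}. The remaining groups have bounded rank, and are covered by Theorem~\ref{t:known}(3) or Proposition~\ref{p:bounded}.
\end{proof}

\section{Almost simple groups}

The last ingredient is an estimate of Eberhard and Garzoni \cite[Sections~1.1 and~5]{EG}. If $G$ is almost simple of Lie type with socle $S$, and $N=G\cap\Inndiag(S)$, then
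\begin{equation}\label{eq:EG}
 k(G)\asymp k(N)/|G:N|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:classes}]
By \cite[Theorem~5.1]{KLS}, every almost simple group has two conjugacy classes such that every subgroup meeting both contains the socle. So we may again ignore finitely many groups.

Put $N_0=N$ if $S$ is linear or unitary of dimension at least $n_0$, and $N_0=S$ otherwise. Then $N_0$ is normal in $G$ and $|N:N_0|=O(1)$. Since $k(N)\le|N:N_0|\,k(N_0)$, \eqref{eq:EG} gives
\[
 k(G)\ll k(N_0)/|G:N_0|.
\]
By Propositions~\ref{p:bounded} and~\ref{p:large}, there are $\gg k(N_0)^4$ robust quadruples of conjugacy classes of $N_0$. A class of $G$ inside $N_0$ is a union of at most $|G:N_0|$ classes of $N_0$. Hence the number of robust quadruples of classes of $G$ is
\[
 \gg\bigl(k(N_0)/|G:N_0|\bigr)^4\gg k(G)^4.
\]
Every subgroup meeting the four classes of a robust quadruple contains $S$.
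\end{proof}

\begin{thebibliography}{FG25}

\bibitem[As]{As} M. Aschbacher, \emph{On the maximal subgroups of the finite classical groups}, Invent. Math. \textbf{76} (1984), 469--514.

\bibitem[AT]{AT} R. Arratia and S. Tavar\'e, \emph{The cycle structure of random permutations}, Ann. Probab. \textbf{20} (1992), 1567--1591.

\bibitem[Ca]{Ca} R. W. Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

\bibitem[Di]{Dix} J. D. Dixon, \emph{Random sets which invariably generate the symmetric group}, Discrete Math. \textbf{105} (1992), 25--39.

\bibitem[EFG]{EFG} S. Eberhard, K. Ford and B. Green, \emph{Invariable generation of the symmetric group}, Duke Math. J. \textbf{166} (2017), 1573--1590.

\bibitem[EG]{EG} S. Eberhard and D. Garzoni, \emph{Conjugacy classes of derangements in finite groups of Lie type}, arXiv, February 2023.

\bibitem[FG03]{FG03} J. Fulman and R. Guralnick, \emph{Derangements in simple and primitive groups}, in Groups, combinatorics and geometry (Durham, 2001), World Scientific, 2003, 99--121.

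\bibitem[FG12]{FG12} J. Fulman and R. Guralnick, \emph{Bounds on the number and sizes of conjugacy classes in finite Chevalley groups with applications to derangements}, Trans. Amer. Math. Soc. \textbf{364} (2012), 3023--3070.

\bibitem[FG17]{FG17} J. Fulman and R. Guralnick, \emph{Derangements in subspace actions of finite classical groups}, Trans. Amer. Math. Soc. \textbf{369} (2017), 2521--2572.

\bibitem[FG18]{FG18} J. Fulman and R. Guralnick, \emph{Derangements in finite classical groups for actions related to extension field and imprimitive subgroups and the solution of the Boston--Shalev conjecture}, Trans. Amer. Math. Soc. \textbf{370} (2018), 4601--4622.

\bibitem[FG25]{FG25} J. Fulman and R. Guralnick, \emph{Derangements in finite classical groups and characteristic polynomials of random matrices}, arXiv:2507.21025.

\bibitem[GL]{GL} R. Guralnick and F. L\"ubeck, \emph{On $p$-singular elements in Chevalley groups in characteristic $p$}, in Groups and computation III, de Gruyter, 2001, 169--182.

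\bibitem[GLT]{GLT} R. Guralnick, M. Larsen and P. H. Tiep, \emph{Representation growth in positive characteristic and conjugacy classes of maximal subgroups}, Duke Math. J. \textbf{161} (2012), 107--137; arXiv:1009.2437.

\bibitem[GM]{GM} D. Garzoni and E. McKemmie, \emph{On the probability of generating invariably a finite simple group}, J. Pure Appl. Algebra \textbf{227} (2023); arXiv:2008.03812.

\bibitem[HS]{HS} J. C. Hansen and E. Schmutz, \emph{How random is the characteristic polynomial of a random matrix?}, Math. Proc. Cambridge Philos. Soc. \textbf{114} (1993), 507--515.

\bibitem[IKS]{IKS} I. M. Isaacs, W. M. Kantor and N. Spaltenstein, \emph{On the probability that a group element is $p$-singular}, J. Algebra \textbf{176} (1995), 139--181.

\bibitem[KL]{KL} P. Kleidman and M. Liebeck, \emph{The subgroup structure of the finite classical groups}, Cambridge University Press, 1990.

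\bibitem[KLS]{KLS} W. M. Kantor, A. Lubotzky and A. Shalev, \emph{Invariable generation and the Chebotarev invariant of a finite group}, J. Algebra \textbf{348} (2011), 302--314.

\bibitem[KZ]{KZ} E. Kowalski and D. Zywina, \emph{The Chebotarev invariant of a finite group}, Exp. Math. \textbf{21} (2012), 38--56.

\bibitem[Le]{Le} G. I. Lehrer, \emph{Rational tori, semisimple orbits and the topology of hyperplane complements}, Comment. Math. Helv. \textbf{67} (1992), 226--251.

\bibitem[LP]{LP} T. {\L}uczak and L. Pyber, \emph{On random generation of the symmetric group}, Combin. Probab. Comput. \textbf{2} (1993), 505--512.

\bibitem[LS]{LS} M. W. Liebeck and G. M. Seitz, \emph{Unipotent and nilpotent classes in simple algebraic groups and Lie algebras}, American Mathematical Society, 2012.

\bibitem[Mc]{McK} E. McKemmie, \emph{Invariable generation of finite classical groups}, J. Algebra \textbf{585} (2021); arXiv:1910.03623.

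\bibitem[MT]{MT} H. Maier and G. Tenenbaum, \emph{On the set of divisors of an integer}, Invent. Math. \textbf{76} (1984), 121--128.

\bibitem[NP]{NP} A. C. Niemeyer and C. E. Praeger, \emph{Estimating proportions of elements in finite groups of Lie type}, J. Algebra \textbf{324} (2010), 122--145.

\bibitem[PPR]{PPR} R. Pemantle, Y. Peres and I. Rivin, \emph{Four random permutations conjugated by an adversary generate $S_n$ with high probability}, Random Structures Algorithms \textbf{49} (2016), 409--428.

\bibitem[Wa]{Wa} G. E. Wall, \emph{On the conjugacy classes in the unitary, symplectic and orthogonal groups}, J. Austral. Math. Soc. \textbf{3} (1963), 1--62.

\end{thebibliography}

\end{document}
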